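\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Indecomposable subquotients in positive characteristic}
\author{Claude}
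\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16G60, 14L30, 14F20}
\keywords{indecomposable modules, accessible modules, no-gap theorem, torus fixed points, Euler characteristics, wild ramification}

\begin{document}

\begin{abstract}
Let $M$ be an indecomposable module of length $n\geq2$ over a finite-dimensional algebra over an algebraically closed field of characteristic $p>0$. Ringel asked whether $M$ has an indecomposable submodule or quotient of length $n-1$. We prove that it does whenever $p\nmid n-1$, with no assumption on the algebra, and more generally whenever the dimension vector of $M$ is not congruent modulo $p$ to that of a simple module. We do not decide the remaining case, but we show that one of the lengths $n-1$, $n-2$ always occurs. Thus $M$ has an indecomposable subquotient of every length $m\leq n$ prime to $p$. The proofs compute an Euler integral in two ways, using fixed points of the multiplicative group and descent to cyclic $p$-subgroups of a monodromy group.
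\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $\Lambda$ be a finite-dimensional $k$-algebra. Modules are finite-dimensional, and $\ell(X)$ is the length of $X$. The dimension vector of $X$ is the list of its Jordan--H\"older multiplicities. Our results also apply to finite-dimensional modules over an arbitrary $k$-algebra, after dividing by the annihilator.

\subsection{Accessible modules}
By the no-gap theorem of Bongartz \cite{Bo13}, if $\Lambda$ has an indecomposable module of length $n\geq 2$, then it has one of length $n-1$. The theorem does not relate the two modules. Ringel \cite{Ri11} raised the following problem.

\begin{prob}\label{problem}
Does every indecomposable module of length $n\geq2$ have an indecomposable submodule or quotient of length $n-1$?
\end{prob}

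He calls a module \emph{accessible} if it is simple, or if it is indecomposable and has an accessible submodule or quotient whose length is smaller by one. So the problem asks whether all indecomposable modules are accessible.

\subsection{$p$-indecomposable modules}
The following weakening of indecomposability governs our arguments.

\begin{dfn}\label{pind}
A module is \emph{$p$-indecomposable} if, for some $e\geq0$, it is a direct sum of $p^e$ indecomposable modules having the same dimension vector, isomorphic socles and isomorphic tops.
\end{dfn}

Indecomposable modules are $p$-indecomposable. The converse holds for modules whose dimension vector is not divisible by $p$, and in particular for modules of length prime to $p$.

\subsection{Summary of results}
Let $M$ be indecomposable of length $n\geq2$. We prove the following statements.
\begin{enumerate}
\item $M$ has a $p$-indecomposable submodule or quotient of length $n-1$ (Theorem \ref{first}).
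\item Problem \ref{problem} has a positive answer for $M$ if $p\nmid n-1$. More generally, it has a positive answer unless the dimension vector of $M$ is congruent modulo $p$ to that of a simple module (Corollary \ref{criteria}).
\item In all cases, $M$ has an indecomposable subquotient of length $n-1$ or $n-2$ (Theorem \ref{second}).
\item In all cases, $M$ has an indecomposable subquotient of each length $m\leq n$ prime to $p$ (Theorem \ref{third}).
\item $M$ is accessible if $n\leq 2p$, or if its Jordan--H\"older multiplicities are all smaller than $p$ (Corollary \ref{accessible}).
\end{enumerate}
This falls short of a complete solution of Problem \ref{problem}: we have neither a proof nor a counterexample in the case excluded in (ii). Example \ref{wild} shows where the method stops.

\subsection{Examples}
The required submodule or quotient may be either special or general.

\begin{ex}
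For the Kronecker quiver, let $M=(k[x,y]_{r-1}\rightrightarrows k[x,y]_r)$, the maps being multiplication by $x$ and $y$. All maximal submodules of $M$ are decomposable. The quotient by the line spanned by a form $f$ of degree $r$ is indecomposable exactly when $f$ is a power of a linear form. So the good quotients form a curve in $\mathbb{P}^r$.
\end{ex}

\begin{ex}\label{D4}
For the three-subspace quiver, let $M$ be a plane with three distinct lines. Again all maximal submodules are decomposable. The quotient by a line in the socle is indecomposable exactly when this line differs from the three given ones. Over $\mathbb{F}_2$ there is no such line, so some hypothesis on the field is necessary \cite{Ri11}.
\end{ex}

\subsection{Related literature}
\begin{enumerate}
\item Bongartz answered Problem \ref{problem} positively for representation-finite algebras \cite{Bo84} and for tame concealed algebras \cite{Bo96}. Iovanov and Koffi \cite{IK17} treat modules without repeated composition factors. Ringel \cite{Ri11} proved that if there is an indecomposable module of length $n$, then there is an accessible one. The general results of \cite{Bo13,Ri11} rest on covering theory and do not produce subquotients of a given module. We use neither these results nor covering theory.
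\item If a module decomposes, then $\Gm$ acts on its submodules by scaling a summand, and only the split submodules contribute to Euler characteristics. Over $\mathbb{C}$, this is the principle behind the Lie algebras of Riedtmann \cite{Rie94}; see also Joyce \cite{Jo07}.
\item Our signs $(-1)^{\ell}$ on semisimple modules are the values at $q=1$ of the M\"obius function of a submodule lattice, which is used in Hall algebras by Reineke \cite{Re06}. Our alternating sums resemble Crapo's invariant \cite{Cr67}, which vanishes on disconnected matroids.
\item In characteristic $p$, Euler characteristics cannot be computed fibre by fibre, so the principle in (ii) fails in families. We control this failure with the fixed point formula of Deligne and Lusztig \cite{DL76}. The idea that only the $p$-elements of a monodromy group matter is due to Deligne; see \cite{Il81}.
\end{enumerate}

\subsection{Organization of the paper}
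Section \ref{euler} collects facts on Euler integrals. Section \ref{families} proves a vanishing result for families of decomposable modules. Section \ref{array} attaches to a family an array of numbers and shows that certain row and column sums are zero. Section \ref{trace} chooses the function to be integrated and computes a nonzero column sum. Section \ref{main} compares these computations and proves the theorems. Section \ref{complements} contains complements.

\section{Euler integrals}\label{euler}

This section contains the geometric input. Varieties are reduced quasi-projective $k$-schemes, and points are closed unless stated otherwise. To \emph{stratify} a variety is to partition it into finitely many locally closed subvarieties.

Fix a prime $l\neq p$. For an automorphism $w$ of a variety $Y$, let $\Tr(w,Y)$ be the alternating sum of the traces of $w$ on the spaces $H^i_c(Y,\mathbb{Q}_l)$, and put $\chi(Y)=\Tr(1,Y)$. Since $\chi$ is additive for stratifications, a constructible function $\psi=\sum a_i\mathbf{1}_{Y_i}$ with $a_i\in\mathbb{Q}$ has a well-defined integral $\int_Y\psi=\sum a_i\chi(Y_i)$. We keep the name $\psi$ for its pullbacks.

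\begin{fact}\label{facts}
Let $\psi$ be a constructible function on a variety $Y$.
\begin{enumerate}
\item If $\psi'$ is constructible on $Y'$, then $\int_{Y\times Y'}\psi\psi'=\int_Y\psi\cdot\int_{Y'}\psi'$.
\item If $\Gm$ acts on $Y$ and $\psi$ is invariant, then $\int_Y\psi=\int_{Y^{\Gm}}\psi$.
\item If a finite group $W$ acts freely on $Y$, then $\chi(Y/W)=|W|^{-1}\sum_{w\in W}\Tr(w,Y)$. Moreover $\Tr(w,Y)=0$ unless the order of $w$ is a power of $p$.
\end{enumerate}
\end{fact}

\begin{proof}
Assertion (i) is the K\"unneth formula. For (ii), write $\psi$ as a combination of characteristic functions of invariant subvarieties $Z$, and use $\chi(Z)=\chi(Z^{\Gm})$ \cite{Bi73}. The first part of (iii) follows from $H^*_c(Y/W)=H^*_c(Y)^W$. For the second, write $w=su$ with $s,u$ powers of $w$, where the order of $s$ is prime to $p$ and that of $u$ is a power of $p$. By \cite[Theorem 3.2]{DL76} we have $\Tr(w,Y)=\Tr(u,Y^s)$, and $Y^s$ is empty if $s\neq1$.
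\end{proof}

We shall integrate along fibres only for maps which become products after stratifying the target. For such maps this is justified by Fact \ref{facts}(i).

\begin{lem}\label{descent}
Let $\widetilde B\to B$ be a finite \'etale Galois cover with group $W$, let $Y\to B$ be a morphism of varieties, and let $\psi$ be constructible on $Y$. For a subgroup $C\subset W$ put $Y_C=Y\times_B(\widetilde B/C)$. If $\int_{Y_C}\psi=0$ for every cyclic $p$-subgroup $C$, including the trivial one, then $\int_Y\psi=0$.
\end{lem}

\begin{proof}
Write $\psi=\sum a_i\mathbf{1}_{Y_i}$ and put $\tau(w)=\sum a_i\Tr(w,Y_i\times_B\widetilde B)$. By Fact \ref{facts}(iii), for every subgroup $C$,
\[
\sum_{w\in C}\tau(w)=|C|\int_{Y_C}\psi .
\]
So the sum of $\tau$ over any cyclic $p$-subgroup is zero. The generators of a nontrivial cyclic $p$-group form the complement of its subgroup of index $p$, so the sum of $\tau$ over these generators is zero as well. Hence the sum of $\tau$ over all elements of $p$-power order is zero. On the other elements $\tau$ vanishes, by Fact \ref{facts}(iii). Now take $C=W$.
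\end{proof}

\section{Families of decomposable modules}\label{families}

In this section we show that certain integrals vanish on families with no $p$-indecomposable member.

\subsection{Notation}
By Morita equivalence we assume from now on that $\Lambda$ is basic, so that simple modules have dimension one. Let $\mathfrak r$ be its radical. For a module $X$ put
\[
\rad X=\mathfrak rX,\qquad \tp X=X/\rad X,\qquad \soc^jX=\{x\in X\mid \mathfrak r^jx=0\},\qquad \soc X=\soc^1X.
\]
For $K\subset X$ we have $\soc^jK=K\cap\soc^jX$. The module $X$ has no simple direct summand if and only if $\soc X\subset\rad X$.

A \emph{family} $\cX$ over a variety $B$ is a vector bundle on $B$ with an action of $\Lambda$. Its fibres are denoted $X_b$. After stratifying $B$, submodules such as $\rad X_b$ and $\soc^jX_b$, and their sums and intersections, form subbundles. A family of semisimple modules with a chain of subfamilies becomes constant after a further stratification, since it is a finite collection of filtered vector bundles. We make such stratifications freely.

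\begin{dfn}
An \emph{additive invariant} is a function $\varphi$ from isomorphism classes of modules to $\mathbb{Q}$ such that $\varphi(X\oplus X')=\varphi(X)+\varphi(X')$, and such that $b\mapsto\varphi(X_b)$ is constructible for every family.
\end{dfn}

Let $\Gr(V)$ denote the variety of all submodules of a module $V$.

\begin{fact}\label{binomial}
Let $V$ be semisimple of length $t$. The submodules of length $i$ form a variety of Euler characteristic $\binom ti$. In particular $\int_{W\in\Gr(V)}(-1)^{\ell(W)}=0$ if $V\neq0$.
\end{fact}

\begin{proof}
Decompose $V$ into $t$ simple modules and let $\Gm$ act on them with distinct weights. The fixed submodules are the partial sums. Apply Fact \ref{facts}(ii).
\end{proof}

\subsection{Splitting over covers}

\begin{lem}\label{split}
Let $\cK$ be a family of nonzero modules over an irreducible variety $B$, none of whose fibres is $p$-indecomposable. After replacing $B$ by a dense open subset, there is a finite \'etale Galois cover $\widetilde B\to B$, with group $W$, with the following property: for every $p$-subgroup $C\subset W$, the pullback of $\cK$ to $\widetilde B/C$ is a direct sum of two families of nonzero modules.
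\end{lem}

\begin{proof}
Put $L=k(B)$. For an extension $L'$ of $L$, let $K_{L'}$ be the generic fibre of $\cK$ with scalars extended to $L'$.

An indecomposable module over a separably closed field is absolutely indecomposable. Indeed, the residue division algebra of its endomorphism ring is a purely inseparable field extension, so that ring stays local over the algebraic closure. Hence there is a finite Galois extension $\widetilde L/L$, with group $W$, such that
\[
K_{\widetilde L}=Y_1\oplus\dots\oplus Y_r
\]
with all $Y_j$ absolutely indecomposable. After shrinking $B$, the extension $\widetilde L/L$ comes from a finite \'etale Galois cover $\widetilde B\to B$, and the $Y_j$ come from direct summands $\mathcal Y_j$ of the pullback of $\cK$. The scheme of idempotent endomorphisms of $\mathcal Y_j$ other than $0,1$ has constructible image in $\widetilde B$, and this image misses the generic point. So, after shrinking $B$ again, all fibres of $\mathcal Y_j$ are indecomposable. We may also assume that the dimension vectors of these fibres, of their socles and of their tops agree with those for $Y_j$.

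Let $C$ be a $p$-subgroup with fixed field $L'$, and suppose that $K_{L'}$ is indecomposable. After restriction of scalars to $L'$, the module $K_{\widetilde L}$ is isomorphic to $K_{L'}^{|C|}$. By the Krull--Schmidt theorem, the restriction of $Y_1$ is isomorphic to $K_{L'}^a$ for some $a\geq1$. Extending scalars back to $\widetilde L$ gives
\[
\bigoplus_{c\in C}Y_1^c\;\cong\;K_{\widetilde L}^{\,a},
\]
where $Y_1^c$ is the Galois conjugate of $Y_1$ by $c$. Therefore $ra=|C|$, and each $Y_j$ is a conjugate of $Y_1$. The simple modules are defined over $k$, so conjugation preserves dimension vectors, socles and tops. Thus the fibres of $\cK$ are $p$-indecomposable, a contradiction.

So $K_{L'}$ has a nontrivial idempotent endomorphism for each of the finitely many $C$. After a last shrinking of $B$, each of these extends over the corresponding $\widetilde B/C$.
\end{proof}

\subsection{A vanishing result}

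\begin{prop}\label{vanishing}
Let $\varphi$ be an additive invariant, let $h\geq1$ and $d\geq0$ be integers, and let $\omega:\mathbb{Z}_{\geq0}\to\mathbb{Q}$ be any function. Let $\cK$ be a family of nonzero modules over $B$. Let $Y$ be the constructible set of triples $(b,U,\Sigma)$, where $U$ and $\Sigma$ are submodules of $K_b$ with
\[
\rad K_b+\soc^hK_b\subset U,\qquad \ell(K_b/U)=d,\qquad \Sigma\subset\soc K_b .
\]
Put
\[
\psi(b,U,\Sigma)=(-1)^{\ell(\Sigma)}\,\omega\bigl(\ell((\soc^{h+1}K_b+U)/U)\bigr)\,\varphi(U/\Sigma).
\]
Assume that one of the following conditions holds:
\begin{enumerate}
\item $\cK$ is a direct sum of two families of nonzero modules,
\item no fibre of $\cK$ is $p$-indecomposable.
\end{enumerate}
Then $\int_Y\psi=0$.
\end{prop}

\begin{proof}
Note that $\Sigma\subset U$ because $h\geq1$. After stratifying $B$, the set $Y$ is a variety projective over $B$.

(i) Write $\cK=\cK'\oplus\cK''$ and let $\Gm$ act with weight $0$ on $\cK'$ and weight $1$ on $\cK''$. This is an action by module automorphisms, so it preserves $Y$ and $\psi$. The fixed points are the triples with $U=U'\oplus U''$ and $\Sigma=\Sigma'\oplus\Sigma''$. At such a point
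\[
\varphi(U/\Sigma)=\varphi(U'/\Sigma')+\varphi(U''/\Sigma''),
\]
and we write $\psi=\psi'+\psi''$ accordingly.

We may assume that $\soc K''_b$ is a constant module $V$, necessarily nonzero. The submodule $\Sigma''\subset V$ is arbitrary and independent of $(b,U,\Sigma')$. So the fixed locus is a product with one factor $\Gr(V)$, and $\psi'$ depends on this factor only through the sign $(-1)^{\ell(\Sigma'')}$. By Facts \ref{facts}(i) and \ref{binomial}, the integral of $\psi'$ is zero. By symmetry so is that of $\psi''$. We conclude by Fact \ref{facts}(ii).

(ii) By noetherian induction we may assume that $B$ is irreducible and replace it by a dense open subset. Take the cover given by Lemma \ref{split}. For a $p$-subgroup $C$, the pair $(Y_C,\psi)$ is the one attached to the pullback of $\cK$ to $\widetilde B/C$. Its integral is zero by (i). Apply Lemma \ref{descent}.
\end{proof}

\section{Removing tops and socles}\label{array}

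In this section we fix an additive invariant $\varphi$ and integrate it over the subquotients obtained by removing part of the top and part of the socle.

\begin{dfn}
Let $\cX$ be a family over $B$ and let $i,j\geq0$. Let $F_{i,j}$ be the variety of triples $(b,U,\Sigma)$, where $\Sigma\subset U\subset X_b$ are submodules, $X_b/U$ is semisimple of length $i$, and $\Sigma$ is semisimple of length $j$. Put
\[
\theta_{i,j}(\cX)=(-1)^{i+j}\int_{F_{i,j}}\varphi(U/\Sigma),\qquad
R_i(\cX)=\sum_j\theta_{i,j}(\cX),\qquad C_j(\cX)=\sum_i\theta_{i,j}(\cX).
\]
A single module is regarded as a family over a point.
\end{dfn}

Only finitely many entries are nonzero, so
\begin{equation}\label{rowscols}
\sum_{i\geq0}R_i(\cX)=\sum_{j\geq0}C_j(\cX).
\end{equation}

\begin{rmk}\label{duality}
The duality $\Hom_k(-,k)$ turns $\cX$ and $\varphi$ into a family and an additive invariant for $\Lambda^{\mathrm{op}}$, and it transposes the array $(\theta_{i,j})$. It preserves $p$-indecomposability. So every statement about rows has a counterpart for columns.
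\end{rmk}

\begin{fact}\label{rowzero}
If a family $\cK$ of nonzero modules satisfies condition (i) or (ii) of Proposition \ref{vanishing}, then $R_0(\cK)=C_0(\cK)=0$.
\end{fact}

\begin{proof}
Apply Proposition \ref{vanishing} with $h=1$, $d=0$, $\omega=1$, and use Remark \ref{duality}.
\end{proof}

The next proposition treats a whole range of rows under a hypothesis on a single colength. The difficulty is that automorphisms of a submodule $K\subset X$ need not preserve $\rad X$. We get around it by choosing $K$ according to the socle filtration.

\begin{prop}\label{rows}
Let $\cX$ be a family of nonzero modules without simple direct summands, and let $a\geq1$.
\begin{enumerate}
\item If no fibre has a $p$-indecomposable submodule of colength $a$, then $R_i(\cX)=0$ for all $i\geq a$.
\item If no fibre has a $p$-indecomposable quotient by a submodule of length $a$, then $C_j(\cX)=0$ for all $j\geq a$.
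\end{enumerate}
\end{prop}

\begin{proof}
By duality it suffices to prove (i). Fix $i\geq a$, and write $X$ for a fibre $X_b$. Let $K\subset X$ be a submodule of colength $a$ containing $\rad X$. Let $h=h(K)$ be the least integer such that
\[
K+\soc^{h+1}X=X .
\]
Since $0\neq\soc X\subset\rad X\subset K$, we have $K\neq0$ and $h\geq1$. Multiplying by $\mathfrak r$ gives $\rad X=\rad K+\mathfrak r\soc^{h+1}X$. The last term lies both in $\soc^hX$ and in $K$. Hence
\begin{equation}\label{intrinsic}
\rad X+\soc^hK=\rad K+\soc^hK .
\end{equation}
Let $U\supset\rad X$ be a submodule of colength $i$ in $X$. We say that $K$ is \emph{adapted} to $U$ if $\soc^{h(K)}K\subset U\subset K$. We shall integrate over the set $Z$ of quadruples $(b,U,\Sigma,K)$ with $K$ adapted to $U$ and $\Sigma\subset\soc U$.

\emph{Fixing $U$.} Put $V=X/U$, let $V_j$ be the image of $\soc^jX$ in $V$, and put $v_j=\ell(V_j)$. For $K\supset U$ put $\overline K=K/U$. By modularity,
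\begin{equation}\label{modular}
\overline K\cap V_j=(\soc^jK+U)/U .
\end{equation}
So $K$ is adapted to $U$, with $h(K)=h$, if and only if
\[
\overline K\cap V_h=0,\qquad \overline K+V_h\neq V,\qquad \overline K+V_{h+1}=V .
\]
These conditions force $v_h<a\leq v_{h+1}$. There is exactly one such $h$, since $v_j$ increases from $0$ to $i$. For this $h$ the middle condition is automatic.

Decompose the semisimple module $V$ into simple modules compatibly with $V_h\subset V_{h+1}$, and let $\Gm$ act on them with distinct weights. A fixed adapted $\overline K$ is obtained by omitting $a$ summands, which must include all those of $V_h$ and must all lie in $V_{h+1}$. So the adapted $K$ form a variety of Euler characteristic
\[
\beta=\binom{v_{h+1}-v_h}{a-v_h}>0 .
\]
This variety depends only on the filtered semisimple module $V$. Hence the map forgetting $K$ becomes a product after stratifying its target, and
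\begin{equation}\label{weighted}
(-1)^iR_i(\cX)=\int_Z(-1)^{\ell(\Sigma)}\,\beta^{-1}\,\varphi(U/\Sigma).
\end{equation}

\emph{Fixing $K$.} Stratify the variety of pairs $(b,K)$ so that $h=h(K)$ and $c=\ell((\soc^hX+K)/K)$ are constant on each stratum. Note that $c<a$. By \eqref{intrinsic}, the submodules $U$ to which $K$ is adapted are exactly the submodules of colength $i-a$ in $K$ that contain $\rad K+\soc^hK$. For these we have $\soc U=\soc K$. Moreover $v_h=c$, because $\overline K\cap V_h=0$. Since $\overline K+V_{h+1}=V$, equation \eqref{modular} gives
\[
v_{h+1}=a+\ell\bigl((\soc^{h+1}K+U)/U\bigr).
\]
So the part of \eqref{weighted} lying over a stratum is the integral of Proposition \ref{vanishing} for the tautological family of the modules $K$, with
\[
d=i-a,\qquad \omega(m)=\binom{a-c+m}{a-c}^{-1}.
\]
No $K$ is $p$-indecomposable, so this part is zero.
\end{proof}

\begin{cor}\label{balance}
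Let $\cX$ be a family of nonzero modules without simple direct summands. Assume that no maximal submodule of a fibre, and no quotient of a fibre by a simple submodule, is $p$-indecomposable. Then $R_0(\cX)=C_0(\cX)$.
\end{cor}

\begin{proof}
Combine \eqref{rowscols} with Proposition \ref{rows} for $a=1$.
\end{proof}

\section{The invariant attached to an indecomposable module}\label{trace}

We now choose $\varphi$. Let $M$ be an indecomposable module and let $J$ be the radical of the local ring $\End(M)$. Since $J$ is nilpotent, $JM=\sum_{f\in J}f(M)$ is a proper submodule of $M$.

\begin{dfn}
For a module $X$, let $\tr X$ be the image of the evaluation map $\Hom(M,X)\otimes_kM\to X$. Put $\varphi(X)=\ell(X/\tr X)$.
\end{dfn}

In a family, after stratifying the base, the spaces $\Hom(M,X_b)$ form a vector bundle and the $\tr X_b$ form a subbundle. So $\varphi$ is an additive invariant. It vanishes on all quotients of $M$. In this section and the next, $R_i$ and $C_j$ refer to this $\varphi$.

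\begin{fact}\label{easy}\leavevmode
\begin{enumerate}
\item If all fibres of $\cX$ are quotients of $M$, then $R_0(\cX)=0$.
\item If $U$ is a proper submodule of $M$, then $\tr U\subset JM$. Moreover $\tr(JM)=JM$.
\end{enumerate}
\end{fact}

\begin{proof}
In (i) the integrand is zero. For (ii), a map $M\to U$ is a non-invertible endomorphism of $M$, so it lies in $J$. Conversely every $f\in J$ is a map $M\to JM$.
\end{proof}

\begin{lem}\label{far}
Let $\cX$ be a family with $\ell(\tp X_b)\geq2$ for all $b$, and let $N_b\subsetneq X_b$ be a subfamily. Then, integrating over the pairs $(b,U)$ with $\rad X_b\subset U\subset X_b$,
\[
\int(-1)^{\ell(X_b/U)}\bigl(\ell(U)-\ell(\tr(U\cap N_b))\bigr)=0 .
\]
\end{lem}

\begin{proof}
By Nakayama's lemma the image of $N_b$ in $\tp X_b$ is proper. After stratifying the base $B$, we may assume that $\ell(X_b)=m$ is constant and that $\tp X_b$ is a constant module $V=V'\oplus V''$, where $V'$ is the image of $N_b$ and $V''\neq0$. We integrate over $B\times\Gr(V)$, where $W\in\Gr(V)$ stands for $U/\rad X_b$.

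Put $t=\ell(V)$. By Fact \ref{binomial}, the term $\ell(U)$ contributes $\chi(B)\sum_i(-1)^i\binom ti(m-i)$. This is zero because $t\geq2$.

The module $U\cap N_b$ is the preimage of $W\cap V'$ under $N_b\to V'$. So the other term is invariant when $\Gm$ acts on $V$ with weight $0$ on $V'$ and weight $1$ on $V''$. The fixed locus is $B\times\Gr(V')\times\Gr(V'')$, and there the integrand depends on $W''\in\Gr(V'')$ only through the sign $(-1)^{\ell(W'')}$. Its integral is zero by Facts \ref{facts} and \ref{binomial}.
\end{proof}

\begin{prop}\label{column}\leavevmode
\begin{enumerate}
\item If $\ell(\tp M)\geq2$, then $C_0(M)=-\ell(M/JM)\neq0$.
\item If $\cK$ is a family with $\ell(\tp K_b)\geq2$ and $\tr K_b\neq K_b$ for all $b$, then $C_0(\cK)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Apply Lemma \ref{far} to $M$ and $N=JM$. For $U\neq M$ we have $\tr U=\tr(U\cap JM)$ by Fact \ref{easy}(ii), so the integrand agrees with that of $C_0(M)$. At the point $U=M$, the integrand of the lemma is $\ell(M/JM)$, whereas $\varphi(M)=0$.

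(ii) Apply Lemma \ref{far} with $N_b=\tr K_b$. Here $\tr U=\tr(U\cap N_b)$ for every $U\subset K_b$.
\end{proof}

\section{Indecomposable subquotients}\label{main}

In this section we prove the main results. Throughout, $M$ is indecomposable of length $n\geq2$, so that $\soc M\subset\rad M$.

\begin{fact}\label{local}
Assume that $M$ has no indecomposable submodule or quotient of length $n-1$. Then $\ell(\tp M)\geq2$, and no submodule or quotient of $M$ of length $n-1$ is semisimple.
\end{fact}

\begin{proof}
If $\tp M$ were simple, every nonzero quotient of $M$ would be indecomposable. If a maximal submodule $K$ were semisimple, then $K\subset\soc M\subset\rad M$, so $\tp M$ would be simple. The statement on quotients is dual.
\end{proof}

\subsection{Length $n-1$}

\begin{thm}\label{first}
The module $M$ has a $p$-indecomposable submodule or quotient of length $n-1$.
\end{thm}

\begin{proof}
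Suppose not. Then $R_0(M)=C_0(M)$ by Corollary \ref{balance}. But $R_0(M)=0$ by Fact \ref{easy}(i), while $C_0(M)\neq0$ by Fact \ref{local} and Proposition \ref{column}(i).
\end{proof}

\begin{cor}\label{criteria}
Assume that one of the following conditions holds:
\begin{enumerate}
\item $p$ does not divide $n-1$,
\item the dimension vector of $M$ is not congruent modulo $p$ to that of a simple module,
\item neither $\soc M$ nor $\tp M$ has dimension vector divisible by $p$,
\item $n\leq 2p$.
\end{enumerate}
Then $M$ has an indecomposable submodule or quotient of length $n-1$.
\end{cor}

\begin{proof}
Suppose that $M$ has none. The module $X$ given by Theorem \ref{first} then has $p^e$ summands with $e\geq1$. So the dimension vectors of $X$, $\soc X$ and $\tp X$ are divisible by $p$. This rules out (i) and (ii). If $X$ is a submodule then $\soc X=\soc M$, and if it is a quotient then $\tp X=\tp M$. This rules out (iii). By Fact \ref{local} the summands of $X$ are not simple, so $n-1\geq2p$.
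\end{proof}

\subsection{Length $n-2$}
When $p\mid n-1$, Proposition \ref{rows} may say nothing about $R_1(M)$ and $C_1(M)$. We handle these two sums by applying Corollary \ref{balance} a second time, now to whole families.

\begin{thm}\label{second}
If $M$ has no indecomposable subquotient of length $n-1$, then $p\mid n-1$ and $M$ has an indecomposable subquotient of length $n-2$.
\end{thm}

\begin{proof}
We have $p\mid n-1$ by Corollary \ref{criteria}. Suppose that $M$ has no indecomposable subquotient of length $n-2$ either. Since $p\nmid n-2$,
\begin{equation}\label{none}
\text{no subquotient of $M$ of length $n-2$ is $p$-indecomposable.}
\end{equation}
Proposition \ref{rows} with $a=2$ gives $R_i(M)=C_j(M)=0$ for $i,j\geq2$. As in the proof of Theorem \ref{first}, we have $R_0(M)=0$ and $C_0(M)\neq0$. So it suffices to prove $R_1(M)=C_1(M)=0$, which will contradict \eqref{rowscols}.

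A $p$-indecomposable module with a simple direct summand is semisimple. So, by Fact \ref{local},
\begin{equation}\label{simple}
\text{a subquotient of length $n-1$ with a simple direct summand is not $p$-indecomposable.}
\end{equation}

\emph{The row $R_1$.} Let $\cK$ be the tautological family of maximal submodules of $M$. By definition $R_1(M)=-R_0(\cK)$. All fibres $K$ are decomposable. We divide the base into three constructible parts and show that each contributes zero to $R_0(\cK)$.
\begin{itemize}
\item[(a)] The part where $K$ has a simple direct summand contributes zero by \eqref{simple} and Fact \ref{rowzero}.
\item[(b)] Consider the part where $K$ has no simple direct summand and $\tr K=K$. Here $K\subset JM\subsetneq M$ by Fact \ref{easy}(ii), so $K=JM$. This part is therefore empty or a single point. A decomposable module over a point satisfies condition (i) of Proposition \ref{vanishing}, so Fact \ref{rowzero} applies.
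\item[(c)] On the remaining part, $K$ has no simple direct summand and $\tr K\neq K$. By \eqref{none} and Corollary \ref{balance}, $R_0$ equals $C_0$ on this part. Since $K$ is decomposable, $\ell(\tp K)\geq2$. So $C_0$ is zero by Proposition \ref{column}(ii).
\end{itemize}

\emph{The column $C_1$.} Let $\cX$ be the tautological family of quotients of $M$ by simple submodules. By definition $C_1(M)=-C_0(\cX)$. The part of the base where the fibre has a simple direct summand contributes zero by \eqref{simple} and Fact \ref{rowzero}. On the rest, $C_0$ equals $R_0$ by \eqref{none} and Corollary \ref{balance}, and $R_0$ is zero by Fact \ref{easy}(i).
\end{proof}

\subsection{All lengths prime to $p$}

\begin{thm}\label{third}
An indecomposable module of length $n$ has an indecomposable subquotient of length $m$ for every $m$ with $1\leq m\leq n$ and $p\nmid m$.
\end{thm}

\begin{proof}
We use induction on $n$, and we may assume $m<n$. If there is an indecomposable subquotient of length $n-1$, we apply the induction hypothesis to it. Otherwise Theorem \ref{second} gives $p\mid n-1$, hence $m\leq n-2$. It also gives an indecomposable subquotient of length $n-2$, and we apply the induction hypothesis to that one.
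\end{proof}

\section{Complements and examples}\label{complements}

We end with some consequences, a numerical illustration, and the obstruction met in the remaining case.

\subsection{Accessibility}

\begin{cor}\label{accessible}
An indecomposable module is accessible if its length is at most $2p$, or if each simple module occurs in it fewer than $p$ times.
\end{cor}

\begin{proof}
Both conditions pass to subquotients, so we may argue by induction on the length. In the first case we use Corollary \ref{criteria}(iv). In the second case no nonzero subquotient has dimension vector divisible by $p$, so the module given by Theorem \ref{first} is indecomposable.
\end{proof}

\begin{rmk}
For modules given by a fixed number of matrices of a fixed size, a positive answer to Problem \ref{problem} is a first-order statement about the field. By Corollary \ref{accessible} it holds over algebraically closed fields of large characteristic. By the Lefschetz principle it therefore holds in characteristic zero too.
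\end{rmk}

\subsection{The array for three lines in a plane}

\begin{ex}
Let $M$ be as in Example \ref{D4}, with the invariant $\varphi$ of Section \ref{trace}, and let $p\neq2$. Each maximal submodule has two indecomposable summands, so all row sums are zero. We have $J=0$, so $C_0(M)=-5$. We have $C_2(M)=0$, because all submodules of $M/\soc M$ are quotients of $M$.

The indecomposable quotients $X$ of length $4$ are all isomorphic, and they are parametrized by $\mathbb{P}^1$ minus three points, which has Euler characteristic $-1$. On the submodules of $X$ of colength $0,1,2,3$, the invariant $\varphi$ takes the values $0,0,2,1$. So $C_0(X)=3\cdot2-1=5$ and $C_1(M)=5$, in agreement with \eqref{rowscols}.
\end{ex}

\subsection{An Artin--Schreier family}
In Proposition \ref{vanishing}(ii), it is not enough to assume that all fibres are decomposable.

\begin{ex}\label{wild}
Let $p=2$. For $b\in\mathbb{A}^1$ put $A_b=k[t]/(t^2+t+b)$, and let $K_b$ be the Kronecker module $(A_b\rightrightarrows A_b)$ with maps $1$ and $t$. Each $K_b$ is a direct sum of two indecomposable modules of length two. Let $I$ be the indecomposable module of length three with simple socle, and let $\varphi(X)$ be the multiplicity of $I$ as a direct summand of $X$.

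For $\Sigma\subset\soc K_b=A_b$, we have $\varphi(K_b/\Sigma)=1$ if $\Sigma$ is a line which is not an ideal, and $\varphi(K_b/\Sigma)=0$ otherwise. The lines which are ideals correspond to the roots of $t^2+t+b$, so they form a copy of $\mathbb{A}^1$ in $\mathbb{A}^1\times\mathbb{P}^1$. Hence
\[
R_0(\cK)=-\bigl(\chi(\mathbb{A}^1\times\mathbb{P}^1)-\chi(\mathbb{A}^1)\bigr)=-1,
\]
although $R_0(K_b)=0$ for every $b$. To remove the congruence condition from Corollary \ref{criteria}, one would have to control contributions of this kind.
\end{ex}

\end{document}
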